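\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[A short existence proof for the cluster eating system]{A short existence proof for the Redner--ben-Avraham--Kahng cluster system with arbitrary kinetic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Lauren\c{c}ot's theorem that the Redner--ben-Avraham--Kahng cluster system has a global mild solution for all non-negative symmetric kinetic coefficients and all initial data with finite mass. The limit is taken in a single identity, the balance law for the number of clusters above a given size, which supplies its own summable majorant. The equations, the mass identity, and the moment bounds are then obtained from differences and sums of this identity.
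\end{abstract}

\maketitle

\section{Introduction}

This note gives a short construction of global mild solutions to the `cluster eating' system of \cite{RbAK1987, dCPS2012}. In this model, two clusters with sizes $j\ge 1$ and $k\ge 1$ react at rate $a_{j,k}$ and leave one cluster with size $|j-k|$, or nothing if $j=k$. The densities $f_i(t)\ge 0$ of clusters with size $i$ obey
\begin{equation}\label{rbak}
	\frac{\dd f_i}{\dd t} = \sum_{k=1}^\infty a_{i+k,k} f_{i+k} f_k - \sum_{k=1}^\infty a_{i,k} f_i f_k\,, \qquad f_i(0)=f_i^{in}\,, \qquad i\ge 1\,,
\end{equation}
and our only assumption on the kinetic coefficients is
\begin{equation}\label{a}
	a_{j,k}=a_{k,j}\ge 0\,, \qquad j,k\ge 1\,.
\end{equation}
Initial data are taken in the positive cone $X_{1,+}$ of the space $X_1$ of sequences $z=(z_i)_{i\ge 1}$ with finite mass $\|z\|_1:=\sum_{i\ge 1} i|z_i|$. Following the scheme used by Ball and Carr \cite{BaCa1990} for coagulation-fragmentation equations, solutions are sought as limits of solutions to the finite systems
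\begin{equation}\label{rbakf}
	\frac{\dd f_i^n}{\dd t} = \sum_{k=1}^{n-i} a_{i+k,k} f_{i+k}^n f_k^n - \sum_{k=1}^n a_{i,k} f_i^n f_k^n\,, \qquad f_i^n(0)=f_i^{in}\,, \qquad 1\le i\le n\,.
\end{equation}
This was carried out by da Costa, Pinto, and Sasportes \cite{dCPS2012} when $a_{j,k}\le Kjk$, and by Verma \cite{Ver2023} for coefficients comparable to a product $r_jr_k$ with $\inf_j r_j/j>0$. Lauren\c{c}ot \cite{Lau2025} then discovered that the dissipative structure of the system makes any assumption beyond~\eqref{a} unnecessary. His method has since been adapted to a coagulation-annihilation system \cite{KSG2026}, and we know of no other proof of his theorem. We use the same notion of solution as \cite{Lau2025}.

\begin{definition}\label{defms}
	Given $f^{in}\in X_{1,+}$, a sequence $f=(f_i)_{i\ge 1}$ of non-negative functions on $[0,\infty)$ is a mild solution to~\eqref{rbak} if, for all $i\ge 1$ and $t>0$,
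	\begin{itemize}
		\item[(a1)] $f_i$ is continuous and $f\in L^\infty((0,\infty),X_{1,+})$;
		\item[(a2)] both series in~\eqref{rbak} belong to $L^1((0,t))$;
		\item[(a3)] $\displaystyle f_i(t) = f_i^{in} + \int_0^t \sum_{k=1}^\infty a_{i+k,k} f_{i+k} f_k\ \dd s - \int_0^t \sum_{k=1}^\infty a_{i,k} f_i f_k\ \dd s$.
	\end{itemize}
\end{definition}

\begin{theorem}\label{thm1}
	Let~\eqref{a} hold and let $f^{in}\in X_{1,+}$. Then~\eqref{rbak} has a mild solution $f$ such that
	\begin{equation}\label{dm1}
		D:=\sum_{j=1}^\infty\sum_{k=1}^\infty \min\{j,k\}\, a_{j,k} f_j f_k \in L^1((0,\infty))
	\end{equation}
	and
	\begin{equation}\label{dm2}
		\|f(t)\|_1 + \int_0^t D(s)\ \dd s = \|f^{in}\|_1\,, \qquad t\ge 0\,.
	\end{equation}
	Moreover, for every non-negative and non-decreasing sequence $(A_i)_{i\ge 1}$,
	\begin{equation}\label{dm3}
		\sum_{i=m}^\infty A_i f_i(t) \le \sum_{i=m}^\infty A_i f_i^{in}\,, \qquad t\ge 0\,, \quad m\ge 1\,.
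	\end{equation}
\end{theorem}

This is \cite[Theorem~1.2]{Lau2025}. There, \eqref{dm3} is stated for sequences which also satisfy $A_1\ge 1$ and
\begin{equation}\label{aa}
	a_{j,k}\le A_jA_k \quad\text{for all } j,k\ge 1\,, \qquad \sum_{i=1}^\infty A_i f_i^{in}<\infty\,.
\end{equation}
Condition~\eqref{aa} is needed only to obtain classical solutions, as in \cite[Theorem~1.3]{Lau2025}.

\begin{corollary}\label{cor2}
	If~\eqref{aa} holds for some non-negative and non-decreasing sequence $(A_i)_{i\ge 1}$, then the solution given by Theorem~\ref{thm1} is classical: for each $i\ge 1$, the functions $\sum_{k\ge 1} a_{i+k,k}f_{i+k}f_k$ and $\sum_{k\ge 1} a_{i,k}f_k$ are continuous on $[0,\infty)$, $f_i\in C^1([0,\infty))$, and~\eqref{rbak} holds at every $t\ge 0$.
\end{corollary}

The proof in \cite{Lau2025} starts from the dissipation of the mass tails $\sum_{i\ge m} if_i^n$. From it are derived a bound on the time derivatives and remainder estimates for the two series in~\eqref{rbakf}. Four limits are then identified separately, each by splitting a series into a finite part and a remainder: the gain term, the loss term, the mass, and the dissipation $D$.

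We keep the approximation~\eqref{rbakf} and the use of Helly's theorem, but work with the number tails and the time-integrated reaction rates
\begin{equation}\label{not}
	T_m(t) := \sum_{i\ge m} f_i(t)\,, \qquad T_m^{in} := \sum_{i\ge m} f_i^{in}\,, \qquad R_{j,k}(t) := \int_0^t a_{j,k} f_j f_k\ \dd s\,.
\end{equation}
The only identity in which we pass to the limit is the balance law
\begin{equation}\label{bal}
	T_m(t) + \sum_{j\ge m}\ \sum_{k>j-m} R_{j,k}(t) = T_m^{in}\,, \qquad t\ge 0\,, \quad m\ge 1\,,
\end{equation}
whose double sum counts the clusters that have dropped below size $m$. The proof rests on two observations. First, the terms with $j=m$ show that $\sum_k R_{m,k}\le T_m^{in}$, and this bound is summable because
\begin{equation}\label{sum}
	\sum_{m=1}^\infty T_m^{in} = \|f^{in}\|_1<\infty\,.
\end{equation}
Dominated convergence therefore applies, and no remainder estimate is needed. Second, \eqref{bal} contains the whole theorem: its sum over $m$ is~\eqref{dm2}, its differences are~(a3), and its weighted sums give~\eqref{dm3}. In particular, no limit $n\to\infty$ has to be taken in the mass or in $D$.

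The identity~\eqref{bal} itself is not new. For the finite systems it is the case of constant weights in \cite[Proposition~2.3]{dCPS2012}, and for $a_{j,k}\le Kjk$ it is derived from~\eqref{rbak} in the proof of \cite[Lemma~4.2]{dCPS2012}. Here the order is reversed, and~\eqref{rbak} is derived from~\eqref{bal}. Recovering moments from number tails is also a familiar device for the Becker--D\"oring equations, see \cite{CEL2019}.

Theorem~\ref{thm1} is proved in Section~\ref{sec.2} and Corollary~\ref{cor2} in Section~\ref{sec.3}. Apart from the Cauchy--Lipschitz theorem and basic integration theory, we use only Helly's theorem, in the following form: a uniformly bounded sequence of non-increasing functions on $[0,\infty)$ has a subsequence which converges at every point, see \cite[Theorem~2.35]{Leo2009}.

\section{Existence: mild solutions}\label{sec.2}

Throughout, \eqref{a} holds and $f^{in}\in X_{1,+}$. We extend solutions to~\eqref{rbakf} by setting $f_i^n:=0$ for $i>n$, and define $T_m^n$ and $R_{j,k}^n$ by~\eqref{not} with $f^n$ in place of $f$.

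\begin{lemma}\label{lem1}
	For each $n\ge 1$, the system~\eqref{rbakf} has a non-negative $C^1$ solution $f^n$ on $[0,\infty)$, and
	\begin{equation}\label{baln}
		T_m^n(t) + \sum_{j\ge m}\ \sum_{k>j-m} R_{j,k}^n(t) = \sum_{i=m}^n f_i^{in}\,, \qquad t\ge 0\,, \quad m\ge 1\,.
	\end{equation}
\end{lemma}

\begin{proof}
	Replace the first sum in~\eqref{rbakf} by its positive part. The vector field is still locally Lipschitz continuous, so there is a maximal solution $f^n$, defined on some interval $[0,t_*)$. The function $f_i^n(t)\exp\big(\int_0^t\sum_{k=1}^n a_{i,k}f_k^n\,\dd s\big)$ has a non-negative derivative. Hence $f^n\ge 0$, the positive part is superfluous, and $f^n$ solves~\eqref{rbakf}.

	Now integrate~\eqref{rbakf} over $(0,t)$ and sum over $i\ge m$. The loss terms give the sum of $R_{j,k}^n(t)$ over the pairs with $j\ge m$, and the gain terms cancel those with $j-k\ge m$. This proves~\eqref{baln} on $[0,t_*)$. The case $m=1$ shows that $f^n$ is bounded, so $t_*=\infty$.
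\end{proof}

\subsection{Compactness}

Keeping in~\eqref{baln} only the first term of $T_m^n$ and the terms with $j=m$, we find
\begin{equation}\label{key}
	f_m^n(t) + \sum_{k\ge 1} R_{m,k}^n(t) \le T_m^{in}\,, \qquad t\ge 0\,, \quad m,n\ge 1\,.
\end{equation}
Also by~\eqref{baln}, each $T_m^n$ is a non-increasing function of time with values in $[0,T_1^{in}]$. Helly's theorem and a diagonal argument give a subsequence, not relabeled, along which $T_m^n(t)$ converges for all $m\ge 1$ and $t\ge 0$. Thus $f_i^n=T_i^n-T_{i+1}^n$ converges at every point to a measurable function $f_i\ge 0$. Define $T_m$ and $R_{j,k}$ from $f=(f_i)_{i\ge 1}$ by~\eqref{not}. Since $0\le f_i^n\le T_1^{in}$, bounded convergence applies on $(0,t)$, and we have
\begin{equation}\label{cv}
	f_i^n(t)\to f_i(t)\,, \qquad R_{j,k}^n(t)\to R_{j,k}(t)\,, \qquad t\ge 0\,, \quad i,j,k\ge 1\,.
\end{equation}

\subsection{Convergence}

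\begin{proof}[Proof of Theorem~\ref{thm1}]
	Fix $t\ge 0$ and $m\ge 1$. The left-hand side of~\eqref{baln} involves three summations: over $i$ in $T_m^n$, over $k$, and over $j$. By~\eqref{a} and~\eqref{key}, their respective terms satisfy
	\begin{equation*}
		f_i^n(t)\le T_i^{in}\,, \qquad R_{j,k}^n(t)=R_{k,j}^n(t)\le T_k^{in}\,, \qquad \sum_{k>j-m} R_{j,k}^n(t)\le T_j^{in}\,.
	\end{equation*}
	These majorants do not depend on $n$ and are summable by~\eqref{sum}. Using~\eqref{cv} and dominated convergence in the three series, in this order, we let $n\to\infty$ in~\eqref{baln} and obtain~\eqref{bal}. The rest of the proof uses only~\eqref{bal}.

	\smallskip
	\emph{Mass identity.} Sum~\eqref{bal} over $m\ge 1$. The term $f_i(t)$ is counted $i$ times. The term $R_{j,k}(t)$ is counted once for each $m\ge 1$ with $j-k<m\le j$, that is, $\min\{j,k\}$ times. Tonelli's theorem and~\eqref{sum} thus give~\eqref{dm2}, and~\eqref{dm1} follows as $t\to\infty$. Both series in~\eqref{rbak} are bounded by $D$, so (a2) holds.

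	\smallskip
	\emph{Equations.} Subtract~\eqref{bal} with $m=i+1$ from~\eqref{bal} with $m=i$, all sums being finite. The pairs $(j,k)$ with $j=i$ occur only for $m=i$, those with $j-k=i$ occur only for $m=i+1$, and all other pairs cancel. Hence
	\begin{equation*}
		f_i(t) + \sum_{k\ge 1} R_{i,k}(t) - \sum_{k\ge 1} R_{i+k,k}(t) = f_i^{in}\,,
	\end{equation*}
	which is (a3). By (a2) and (a3), each $f_i$ is continuous. The map $f:[0,\infty)\to X_1$ is bounded by~\eqref{dm2}, and it is measurable as the pointwise limit of the continuous maps $(f_1,\dots,f_N,0,\dots)$. This gives (a1).

	\smallskip
	\emph{Weighted tails.} If $(A_i)_{i\ge 1}$ is non-negative and non-decreasing, then Tonelli's theorem gives
	\begin{equation*}
		\sum_{i\ge m} A_i f_i(t) = A_m T_m(t) + \sum_{l>m} (A_l-A_{l-1})\, T_l(t)\,,
	\end{equation*}
	and likewise for $f^{in}$. Since $T_l(t)\le T_l^{in}$ by~\eqref{bal}, we obtain~\eqref{dm3}.
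\end{proof}

\begin{remark}
	For general coefficients, \eqref{bal} is strictly stronger than Definition~\ref{defms}, which is why it pays to take the limit in~\eqref{baln} rather than in~\eqref{rbakf}. Indeed, set $c_x:=\binom{p+q}{p}$ if $x=2^p3^q$ with integers $p,q\ge 0$, and $c_x:=0$ for all other $x>0$. Let $g_i:=2^{-i}$, $a_{1,1}:=g_1^{-2}$, and $a_{2i,3i}=a_{3i,2i}:=c_i/(g_{2i}g_{3i})$ for $i\ge 1$, the other coefficients being zero. At $g$, the gain term of the $i$th equation is $c_i$ and the loss term is $c_{i/2}+c_{i/3}+\delta_{i,1}$. These agree by Pascal's rule. Thus $g\in X_{1,+}$ is a stationary mild solution with $D>0$, and it satisfies neither~\eqref{dm2} nor~\eqref{bal}.
\end{remark}

\section{Classical solutions: existence}\label{sec.3}

\begin{proof}[Proof of Corollary~\ref{cor2}]
	As in \cite[Section~3]{Lau2025}, the regularity comes from~\eqref{dm3}. Set $\varepsilon_m:=\sum_{k\ge m}A_kf_k^{in}$, which is finite and tends to zero by~\eqref{aa}. For $i,m\ge 1$, it follows from~\eqref{dm3} and~\eqref{aa} that, on $[0,\infty)$,
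	\begin{equation*}
		\sum_{k\ge m} a_{i,k}f_k \le A_i\,\varepsilon_m\,, \qquad \sum_{k\ge m} a_{i+k,k}f_{i+k}f_k \le \sum_{k\ge m} (A_{i+k}f_{i+k})(A_kf_k) \le \varepsilon_1\varepsilon_m\,.
	\end{equation*}
	Both series converge uniformly and so have continuous sums. The integrands in (a3) are then continuous, and it remains to differentiate (a3).
\end{proof}

\end{document}
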